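\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\orc}{\mathrm{oracle}}
\newcommand{\convp}{\xrightarrow{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\plim}{plim}

\title{An elementary proof of the oracle property of augmented
James--Stein eigenvector and eigenspace estimators}
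\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seong, Hong and Jung (arXiv:2609.34315) showed that, under a generalized
spiked model with dimension proportional to sample size, augmented
James--Stein shrinkage attains the oracle eigenvectors and eigenspaces and
dominates PCA. We give a short, self-contained proof of these theorems under
the same assumptions. The random matrix input is derived from rank-one updates
and one moment inequality for quadratic forms. Neither local laws nor the
Marchenko--Pastur theorem are used. The comparisons between estimators are then
made in a single deterministic configuration, where the James--Stein correction
is exactly the orthogonal projection of the PCA error. The argument also gives
a necessary and sufficient condition for augmentation to improve eigenspace
estimation.
\end{abstract}

\section{Introduction}\label{sec:intro}

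When the dimension $p$ is comparable to the sample size $n$, principal
component analysis (PCA) recovers a population eigenvector only up to a nonzero
angle. Spiked covariance models make this angle explicit
\cite{Johnstone,Paul,BN}, also when the non-spiked eigenvalues are unequal
\cite{BaiYao,DeyLee,DingYang}.

Part of the error can be removed by shrinking toward a target subspace that
carries prior information. James--Stein rules of this kind were first studied
with $n$ fixed, for one eigenvector \cite{Shkolnik,GurdoganKercheval,GK} and
for the whole spiked eigenspace \cite{YoonJung}. Seong, Hong and Jung
\cite{SHJ} treat the proportional regime, and enlarge the target for each
eigenvector by the other spiked sample eigenvectors. Their main results,
Theorems~3.4 and~3.5 of \cite{SHJ}, state that the resulting estimators match
an oracle and dominate both PCA and unaugmented shrinkage.

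The proof in \cite{SHJ}, which is the only one we know, rests on the outlier
theorems of \cite{DingYang}, and through them on anisotropic local laws. A
truncation of the population spectrum and the Davis--Kahan theorem extend these
theorems to a boundary case. Consistency of the shrinkage rule requires the
limiting spectral distribution and an identity from \cite{DeyLee}. The limits
are then carried through each estimator by perturbation lemmas.

We replace these steps by two arguments. First, a one-variable minimization
problem defines a potential that bounds the largest non-spiked sample
eigenvalue and grows by an explicit amount when a row of the data is added. The
increments sum to the sharp bound, with no separate boundary case. The
eigenvector limits and the consistency of the rule then follow from one
resolvent on the real line. Second, we pass to the limit once, before analyzing
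any estimator. What remains is Euclidean geometry in $\R^{3m}$, where $m$ is
the number of spikes, and one identity describes both the augmented and the
unaugmented estimator. Apart from textbook linear algebra and probability, the
only result we quote is the moment inequality \eqref{eq:BS}.

Several ideas come from earlier work. The potential is a version of the barrier
method of \cite{BSS}, which was applied to random matrices in \cite{SV} and
made asymptotically sharp for identity covariance in \cite{CT}. Our
minimization takes the place of the barrier shifts and regularity shifts of
\cite{CT}; variational treatments of spectral edges and barriers appear in
\cite{Lehner,ALO}. The leave-one-out equation is classical \cite{MP,SB95}, and
the reduction of the outliers to an $m\times m$ matrix follows \cite{Paul,BN}.
The oracle interpretation goes back to \cite{GurdoganKercheval,YoonJung}. From
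\cite{SHJ} we keep the splitting of the signal subspace used in
Lemma~\ref{lem:projection}, the test vectors used for strictness, and
formula~\eqref{eq:rhoformula}, which appears there in another asymptotic
regime.

Section~\ref{sec:model} gives the model and the limits of the sample
eigenvectors. Section~\ref{sec:JS} defines the estimators and states the
theorems, and Section~\ref{sec:discussion} comments on the scope of the
argument. All proofs are in Appendix~\ref{app:proofs}.

\section{Spiked model and sample eigenvector asymptotics}\label{sec:model}

Let $\Sigma=U\Lambda U^\top$ be a $p\times p$ covariance matrix with
eigenvalues $\lambda_1\ge\cdots\ge\lambda_p\ge0$ and orthonormal eigenvectors
$u_1,\ldots,u_p$. Dependence on $n$ and $p$ is omitted from the notation, and
$[m]=\{1,\ldots,m\}$. The two assumptions of this paper are those of
\cite{SHJ}.

\begin{assumption}\label{ass:model}
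The integer $m$ is fixed.
\begin{enumerate}[label=(\alph*)]
\item $n,p\to\infty$ and $p/n\to\gamma\in(0,\infty)$.
\item The empirical distribution of $\lambda_{m+1},\ldots,\lambda_p$ has a
compactly supported weak limit $H$. The right endpoint $b$ of its support is
positive, and $\lambda_{m+1}\to b$.
\item The spikes $\lambda_1>\cdots>\lambda_m$ are constants exceeding
$\lambda_+=\inf\{\lambda>b:\psi'(\lambda)>0\}$, where
\[
\psi(\lambda)=\lambda+\gamma\int\frac{\lambda t}{\lambda-t}\,dH(t),
\qquad
\psi'(\lambda)=1-\gamma\int\frac{t^2}{(\lambda-t)^2}\,dH(t).
\]
\item The data matrix is $X=U\Lambda^{1/2}Z\in\R^{p\times n}$. The columns of
$Z$ are i.i.d., and each has independent entries of mean zero and variance one,
whose absolute moments of some order $4+\varepsilon>4$ are uniformly bounded.
\end{enumerate}
\end{assumption}

On $(\lambda_+,\infty)$ we have $0<\psi'<1$ and $\psi(\lambda)>\lambda$. Hence
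$\psi$ is strictly increasing there, and
\[
\rho_i:=\{\lambda_i\psi'(\lambda_i)/\psi(\lambda_i)\}^{1/2}\in(0,1),
\qquad i\in[m].
\]
Let $(\hat\lambda_j,\hat u_j)$ be the eigenpairs of $XX^\top/n$ in decreasing
order, with unit eigenvectors and $\ip{\hat u_i,u_i}\ge0$ for $i\in[m]$. The
estimators of $\lambda_i$ and $\rho_i$ from \cite{BaiDing,DeyLee} are given by
\begin{equation}\label{eq:rhohat}
\begin{aligned}
\tilde\lambda_i^{-1}
&=\frac1{n-m}\bigg\{\frac{n-p}{\hat\lambda_i}
+\sum_{j=m+1}^p\frac1{\hat\lambda_i-\hat\lambda_j}\bigg\},\\
\hat\rho_i^{-2}
&=1+\frac{\tilde\lambda_i}{n-m}
\sum_{j=m+1}^p\frac{\hat\lambda_j}{(\hat\lambda_i-\hat\lambda_j)^2}.
\end{aligned}
\end{equation}

The next lemma contains everything we need about the data. Its conclusions are
known, and we prove them from first principles in
Sections~\ref{app:noise}--\ref{app:pca}.

\begin{lemma}\label{lem:pca}
Under Assumption~\ref{ass:model}, for each $i\in[m]$ and each deterministic
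sequence of unit vectors $c\in\R^p$,
\[
\ip{\hat u_i-\rho_iu_i,\,c}\convp0,\qquad \hat\rho_i\convp\rho_i.
\]
\end{lemma}

\section{James--Stein estimation in the proportional regime}\label{sec:JS}

\subsection{Target subspace and limiting configuration}\label{sec:target}

Write $P_\cV$ for the orthogonal projection onto a subspace $\cV$.

\begin{assumption}\label{ass:target}
The target $\cC\subset\R^p$ is a nonrandom subspace whose dimension does not
change with $p$, and the limits $a_{ij}=\lim\ip{P_\cC u_i,P_\cC u_j}$ exist for
$i,j\in[m]$.
\end{assumption}

Put $A=[a_{ij}]$ and $D=\diag(\rho_1,\ldots,\rho_m)$, and note that
$0\preceq A\preceq I$. Lemma~\ref{lem:pca} says that the error
$\hat u_i-\rho_iu_i$ is asymptotically orthogonal to every deterministic
direction. We therefore consider a configuration in which this orthogonality is
exact.

In $\R^{3m}$, let $u_1,\ldots,u_m$ be the first $m$ coordinate vectors. Let
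$e_i$ be $(1-\rho_i^2)^{1/2}$ times the $(2m+i)$th coordinate vector, and set
\[
\cC=\col\begin{pmatrix}A^{1/2}\\(I-A)^{1/2}\\0\end{pmatrix},
\qquad \hat u_i=\rho_iu_i+e_i,\qquad \hat\rho_i=\rho_i.
\]
We call this the \emph{limiting configuration}. In it the $\hat u_i$ are
orthonormal, $\ip{P_\cC u_i,P_\cC u_j}=a_{ij}$, and
\begin{equation}\label{eq:orth}
e_i\perp\cC,\qquad e_i\perp u_j\ \ (j\in[m]),\qquad
\ip{e_i,\hat u_j}=(1-\rho_i^2)\,1_{\{i=j\}}.
\end{equation}
All the definitions below apply both to the data and to this configuration.

\subsection{Eigenvector estimation}\label{sec:vectors}

The augmented target for $u_i$ and the signal subspace are
\[
\cC_i^\aug=\cC+\vspan\{\hat u_j:j\in[m],\,j\ne i\},\qquad
\cS=\cC+\vspan\{\hat u_1,\ldots,\hat u_m\}.
\]
For $\cT=\cC$ or $\cT=\cC_i^\aug$, shrinkage toward $\cT$ is defined by
\begin{equation}\label{eq:JS}
\tilde u_i(\cT)=\hat u_i-\hat t_i(\cT)(I-P_\cT)\hat u_i,\qquad
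\hat t_i(\cT)=\Pi_{[0,1]}\frac{1-\hat\rho_i^2}{1-\|P_\cT\hat u_i\|^2},
\end{equation}
where $\Pi_{[0,1]}$ truncates to $[0,1]$. Normalizing
$\tilde u_i(\cC_i^\aug)$, $\tilde u_i(\cC)$ and $P_\cS u_i$ to unit length
gives the augmented estimator $\hat u_i^\JS$, the unaugmented estimator
$\hat u_{i,\cC}^\JS$ and the oracle $\hat u_i^\orc$, respectively.

The limits are expressed through the function
\[
G_\rho(a)=a+\frac{\rho^2(1-a)^2}{1-\rho^2a}
=1-\frac{(1-\rho^2)(1-a)}{1-\rho^2a},
\]
which for $\rho\in(0,1)$ increases strictly from $\rho^2$ to $1$ on $[0,1]$,
and through
\begin{equation}\label{eq:aaug}
a_{ii}^\aug=a_{ii}+a_{-i,i}^\top D_{-i}
(I-D_{-i}A_{-i}D_{-i})^{-1}D_{-i}a_{-i,i}.
\end{equation}
Here $A_{-i}$ and $D_{-i}$ omit row and column $i$, and
$a_{-i,i}=(a_{ji})_{j\ne i}$. For $m=1$ the second term is zero.

The following identity explains the rule \eqref{eq:JS}: it subtracts from
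$\hat u_i$ the part of the error $e_i$ that lies in the subspace available to
the estimator.

\begin{lemma}\label{lem:projection}
In the limiting configuration, let $\cT$ be $\cC$ or $\cC_i^\aug$, and put
$\cT^+=\cT+\vspan\{\hat u_i\}$ and $a=\|P_\cT u_i\|^2$. Then
$\hat t_i(\cT)=(1-\rho_i^2)/(1-\rho_i^2a)$, and
\[
\tilde u_i(\cT)=\hat u_i-P_{\cT^+}e_i=\rho_iP_{\cT^+}u_i,
\qquad \|P_{\cT^+}u_i\|^2=G_{\rho_i}(a).
\]
\end{lemma}

The first theorem is Theorem~3.4 of \cite{SHJ}.

\begin{theorem}\label{thm:vectors}
Under Assumptions~\ref{ass:model}--\ref{ass:target}, for every $i\in[m]$:
\begin{enumerate}[label=(\roman*)]
\item $\ip{\hat u_i^\JS,\hat u_i^\orc}\convp1$.
\item The squared inner products of $\hat u_i$, $\hat u_{i,\cC}^\JS$ and
$\hat u_i^\JS$ with $u_i$ converge in probability to the respective terms of
\[
\rho_i^2\le G_{\rho_i}(a_{ii})\le G_{\rho_i}(a_{ii}^\aug).
\]
Equality holds on the left exactly when $a_{ii}=0$, and on the right exactly
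when $a_{ij}=0$ for all $j\ne i$.
\item If $a_{ii}=0$, then $\ip{\hat u_i^\JS,\hat u_i}\convp1$.
\end{enumerate}
\end{theorem}

\subsection{Eigenspace estimation}\label{sec:spaces}

For $k\in[m]$, let $\cU_k$, $\hat\cU_k$, $\hat\cU_{k,\cC}^\JS$ and
$\hat\cU_k^\JS$ be the spans of $u_i$, $\hat u_i$, $\hat u_{i,\cC}^\JS$ and
$\hat u_i^\JS$ over $i\in[k]$. The similarity of two $k$-dimensional subspaces
is $S(\cV,\cV')=\{k^{-1}\tr(P_\cV P_{\cV'})\}^{1/2}$. For a $k$-dimensional
$\cV\subset\cS$, the Pythagorean theorem gives
\begin{equation}\label{eq:pyth}
kS(\cV,\cU_k)^2=\sum_{i=1}^k\|P_\cV u_i\|^2
=\sum_{i=1}^k\|P_\cS u_i\|^2-\sum_{i=1}^k\|(I-P_\cV)P_\cS u_i\|^2.
\end{equation}
Thus, when $P_\cS u_1,\ldots,P_\cS u_k$ are linearly independent, their span
$\hat\cU_k^\orc$ is the unique maximizer of $S(\cV,\cU_k)$ among such $\cV$. We
shall see that this independence holds with probability tending to one.

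The second theorem contains Theorem~3.5 of \cite{SHJ}.

\begin{theorem}\label{thm:spaces}
Under Assumptions~\ref{ass:model}--\ref{ass:target}, for every $k\in[m]$:
\begin{enumerate}[label=(\roman*)]
\item $S(\hat\cU_k^\JS,\hat\cU_k^\orc)\convp1$.
\item The following probability limits exist, are nonrandom, and satisfy
\begin{align*}
\frac1k\sum_{i=1}^k\rho_i^2=\plim S(\hat\cU_k,\cU_k)^2
&\le\plim S(\hat\cU_{k,\cC}^\JS,\cU_k)^2\\
&\le\plim S(\hat\cU_k^\JS,\cU_k)^2
=\frac1k\sum_{i=1}^kG_{\rho_i}(a_{ii}^\aug).
\end{align*}
The first inequality is an equality exactly when $a_{ii}=0$ for all $i\in[k]$.
The second is an equality exactly when $a_{ij}=0$ for all $i\in[k]$ and
$j\in[m]\setminus\{i\}$.
\item If $a_{ii}=0$ for all $i\in[k]$, then
$S(\hat\cU_k^\JS,\hat\cU_k)\convp1$.
\end{enumerate}
\end{theorem}

In \cite{SHJ}, the second inequality is shown to be strict when $a_{ij}\ne0$
for two distinct indices in $[k]$. Part~(ii) shows that $j$ may also exceed
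$k$, and that there is no other source of gain.

\section{Discussion}\label{sec:discussion}

The data enter Theorems~\ref{thm:vectors} and~\ref{thm:spaces} only through
Lemma~\ref{lem:pca}. The theorems therefore hold in any model where that lemma
holds with constants $\rho_i\in(0,1)$. The lemma is accessible by elementary
means because the spikes stay a fixed distance above $\lambda_+$, so that the
resolvent is needed only at real points away from the spectrum. Chafa\"i and
Tikhomirov \cite{CT} ask whether the barrier method applies to non-white
covariance. Step~1 of Section~\ref{app:noise} does this for the upper bound on
the largest eigenvalue, in the case of independent entries.

We do not obtain the rates that local laws provide. Nor do we revisit the other
results of \cite{SHJ}, such as those on an overspecified number of spikes,
which use finer information near the spectral edge.

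\appendix
\section{Proofs}\label{app:proofs}

We write ``w.h.p.'' for ``with probability tending to one''. A quantity that is
defined only w.h.p.\ may be given any value on the remaining event. The norms
$\|\cdot\|$ and $\|\cdot\|_F$ of a matrix are the spectral and Frobenius norms,
and $C$ denotes constants independent of $n$ and $p$.

\subsection{Preliminaries}\label{app:prelim}

Let $z_1,\ldots,z_p\in\R^n$ be the \emph{rows} of $Z$, which are independent,
and put
\[
w_j=(\lambda_j/n)^{1/2}z_j,\qquad K=\sum_{j=m+1}^pw_jw_j^\top.
\]
For $x>\|K\|$ and $\ell=1,2$, let $Q(x)=(xI-K)^{-1}$ and
$g_\ell(x)=n^{-1}\tr Q(x)^\ell$.

We use the following inequality \cite[Lemma~B.26]{BSbook}. If $\nu\ge2$, the
vector $z$ has independent entries of mean zero and variance one with absolute
moments of order $2\nu$ at most $L$, and $M$ is a nonrandom symmetric matrix,
then
\begin{equation}\label{eq:BS}
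\E|z^\top Mz-\tr M|^\nu\le C_{\nu,L}\|M\|_F^\nu.
\end{equation}
Suppose that each $M_j$ is symmetric and independent of $z_j$, with
$\|M_j\|_F^2\le Cn$. Take $\nu=2+\varepsilon/2$. Since $pn^{-\nu/2}\to0$,
Markov's inequality and a union bound give
\begin{equation}\label{eq:conc}
\max_j\,\bigl|w_j^\top M_jw_j-\lambda_jn^{-1}\tr M_j\bigr|\convp0.
\end{equation}

We also use the Sherman--Morrison formula. If $M\succ0$ and
$q=w^\top M^{-1}w$, then $M-ww^\top\succ0$ if and only if $q<1$, and in that
case
\begin{equation}\label{eq:SM}
(M-ww^\top)^{-1}=M^{-1}+\frac{M^{-1}ww^\top M^{-1}}{1-q}.
\end{equation}

Finally, Assumption~\ref{ass:model}(a)--(b) implies
\begin{equation}\label{eq:psin}
\psi_n(\lambda):=\lambda+\frac1n\sum_{j=m+1}^p
\frac{\lambda_j}{1-\lambda_j/\lambda}\longrightarrow\psi(\lambda),
\qquad\lambda>b.
\end{equation}
The convergence is uniform on compact subsets of $(b,\infty)$, because the
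derivatives $\psi_n'$ are eventually uniformly bounded there.

\subsection{The non-spiked part of the data}\label{app:noise}

\begin{lemma}\label{lem:noise}
Under Assumption~\ref{ass:model}, let $\lambda>\lambda_+$ and
$x=\psi(\lambda)$. There is a constant $\tau>0$ such that $\|K\|\le x-\tau$
w.h.p. Moreover,
\[
g_1(x)\convp\frac1\lambda,\qquad
g_2(x)\convp\frac1{\lambda^2\psi'(\lambda)}.
\]
\end{lemma}

\begin{proof}
Fix $\mu\in(\lambda_+,\lambda)$ and put $\theta=1/\mu$.

\medskip\noindent\emph{Step 1: the barrier.}
We show that, for every $y>\psi(\mu)$,
\begin{equation}\label{eq:barrier}
\|K\|<y\quad\text{and}\quad g_1(y)<\theta\qquad\text{w.h.p.}
\end{equation}
Fix $\eta>0$. For an $n\times n$ matrix $B\succeq0$, define the slack
$s_B(y)=\theta-n^{-1}\tr(yI-B)^{-1}$. Call $y$ \emph{admissible} for $B$ if
$y>\|B\|$ and $s_B(y)>0$, and set
\[
\Phi(B)=\min_{y\text{ admissible}}\Bigl\{y+\frac{\eta}{s_B(y)}\Bigr\}.
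\]
The admissible points form an open half-line. On it the objective is strictly
convex and tends to infinity at both ends. So there is a unique minimizer $y$,
and the vanishing of the derivative there reads
\begin{equation}\label{eq:foc}
n^{-1}\tr(yI-B)^{-2}=s_B(y)^2/\eta\le\theta^2/\eta.
\end{equation}

Let $K_m=0$ and $K_j=K_{j-1}+w_jw_j^\top$ for $m<j\le p$, so that $K_p=K$. Let
$y_j$ be the minimizer for $K_{j-1}$, let $s_j$ be its slack, and put
$Q_j=(y_jI-K_{j-1})^{-1}$. These depend only on the rows before $z_j$. Define
\[
q_j=w_j^\top Q_jw_j,\qquad
\xi_j=\frac{z_j^\top Q_j^2z_j}{\tr Q_j^2},\qquad
\delta_j=\frac{\lambda_j\xi_j}{n(1-q_j)}.
\]
Suppose $q_j<1$ and $\delta_j\theta<\eta$. By \eqref{eq:SM} and \eqref{eq:foc},
we have $y_j>\|K_j\|$ and
\[
s_{K_j}(y_j)=s_j-\frac{w_j^\top Q_j^2w_j}{n(1-q_j)}
=s_j-\frac{\delta_js_j^2}{\eta}>0.
\]
Thus $y_j$ is still admissible for $K_j$. Using it as a trial point gives
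\begin{equation}\label{eq:increment}
\Phi(K_j)-\Phi(K_{j-1})
\le\frac{\eta}{s_j-\delta_js_j^2/\eta}-\frac{\eta}{s_j}
=\frac{\delta_j}{1-\delta_js_j/\eta}
\le\frac{\delta_j}{1-\delta_j\theta/\eta}.
\end{equation}

By \eqref{eq:foc}, the bound \eqref{eq:conc} applies to the $Q_j$. Hence
$q_j\le\lambda_j\theta+o_p(1)$ uniformly in $j$, where
$\lambda_j\theta\le\lambda_{m+1}\theta\to b/\mu<1$. The variables $\xi_j-1$ are
martingale differences. Their variances are bounded, by \eqref{eq:BS} and
$\|Q_j^2\|_F\le\tr Q_j^2$. In particular $\max_j\xi_j=O_p(\sqrt n)$, so
$\max_j|\delta_j|\convp0$. Therefore \eqref{eq:increment} holds for all $j$
w.h.p., and summing gives
\[
\Phi(K)-\Phi(0)
\le\frac{1+o_p(1)}{n}\sum_{j=m+1}^p\frac{\lambda_j\xi_j}{1-\lambda_j\theta}
=\psi(\mu)-\mu+o_p(1).
\]
The last step uses Chebyshev's inequality to replace $\xi_j$ by $1$, and then
\eqref{eq:psin}.

The number $\Phi(0)=\min_{y>\mu}\{y+\eta/(\mu^{-1}-y^{-1})\}$ does not depend
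on $n$, and it tends to $\mu$ as $\eta\downarrow0$. Given $y>\psi(\mu)$, a
small fixed $\eta$ thus yields $\Phi(K)<y$ w.h.p. On that event $y$ lies to the
right of the minimizer for $K$, so it is admissible for $K$. This proves
\eqref{eq:barrier}.

\medskip\noindent\emph{Step 2: the limit of $g_1$.}
Choose $0<\tau<x-\psi(\mu)$, and write $Q=Q(x)$ and $g=g_1(x)$. By
\eqref{eq:barrier} we may work on the event where $\|K\|\le x-\tau$ and
$g<1/\mu$. There we also have $g\ge1/x$.

For $j>m$, put $Q^{(j)}=(xI-K+w_jw_j^\top)^{-1}$ if
$\|K-w_jw_j^\top\|\le x-\tau$, and $Q^{(j)}=0$ otherwise. This matrix is
independent of $z_j$ and has norm at most $1/\tau$. On our event the first case
occurs for every $j$, because $0\preceq K-w_jw_j^\top\preceq K$. By
\eqref{eq:SM}, the matrix $Q-Q^{(j)}$ has rank at most one and lies between $0$
and $Q$, so its trace is at most $1/\tau$. Now \eqref{eq:conc} gives
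$w_j^\top Q^{(j)}w_j=\lambda_jg+o_p(1)$ uniformly in $j$, and $1-\lambda_jg$
stays bounded away from zero. Taking traces in $xQ-I=KQ$ and applying
\eqref{eq:SM}, we obtain
\[
xg-1=\frac1n\sum_{j>m}\frac{w_j^\top Q^{(j)}w_j}{1-w_j^\top Q^{(j)}w_j}
=\frac1n\sum_{j>m}\frac{\lambda_jg}{1-\lambda_jg}+o_p(1).
\]
Division by $g$ turns this into $\psi(\lambda)=\psi_n(1/g)+o_p(1)$. Both $1/g$
and $\lambda$ lie in $[\mu,x]$, where $\psi$ is strictly increasing and
$\psi_n\to\psi$ uniformly. Hence $1/g\convp\lambda$.

\medskip\noindent\emph{Step 3: the limit of $g_2$.}
The function $g_1$ is convex with derivative $-g_2$. So, for small fixed $h>0$,
w.h.p.
\[
\frac{g_1(x)-g_1(x+h)}{h}\le g_2(x)\le\frac{g_1(x-h)-g_1(x)}{h}.
\]
Step~2 holds for every $\lambda>\lambda_+$, so $g_1$ converges in probability
to $1/\psi^{-1}$ at each point near $x$. This limit has derivative
$-1/\{\lambda^2\psi'(\lambda)\}$ at $x$. Let $n\to\infty$ and then
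$h\downarrow0$.
\end{proof}

\subsection{Proof for Section~\ref{sec:model}}\label{app:pca}

\begin{proof}[Proof of Lemma~\ref{lem:pca}]
In the population eigenbasis, $X/\sqrt n=\binom YW$, where $Y$ has rows
$w_1^\top,\ldots,w_m^\top$ and $W^\top W=K$. The blocks $Y$ and $W$ are
independent. Both have norm $O_p(1)$, by $\E\|Y\|_F^2=\sum_{i\le m}\lambda_i$
and Lemma~\ref{lem:noise}. Put $\Lambda_m=\diag(\lambda_1,\ldots,\lambda_m)$.
For $x=\psi(\lambda)$ with $\lambda>\lambda_+$,
\begin{equation}\label{eq:YQY}
YQ(x)^\ell Y^\top=g_\ell(x)\Lambda_m+o_p(1),\qquad\ell=1,2.
\end{equation}
Indeed, given $W$ with $\|K\|\le x-\tau$, the left side has mean
$g_\ell(x)\Lambda_m$ and its entries have variance $O(1/n)$. This follows from
\eqref{eq:BS} on the diagonal, and from $\E(z_i^\top Mz_j)^2=\|M\|_F^2$ off it.

\medskip\noindent\emph{Eigenvalues.}
Set $\hat\lambda_j=0$ for $j>p$. Then $\hat\lambda_1,\ldots,\hat\lambda_n$ are
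the eigenvalues of $K+Y^\top Y$. For $x>\|K\|$, the matrix $xI-K-Y^\top Y$ is
congruent to $I-Q(x)^{1/2}Y^\top YQ(x)^{1/2}$. By Sylvester's law of inertia,
the number of $\hat\lambda_j$ above $x$ equals the number of eigenvalues of
$YQ(x)Y^\top$ above $1$. At $x=\psi(\lambda)$ the latter matrix converges in
probability to $\Lambda_m/\lambda$. Taking $\lambda$ slightly above and
slightly below $\lambda_i$ gives $\hat\lambda_i\convp\psi(\lambda_i)$.

From now on let $x=\psi(\lambda_i)$, $Q=Q(x)$ and $\hat Q=Q(\hat\lambda_i)$. By
Lemma~\ref{lem:noise}, both resolvents have norm $O_p(1)$. Hence
$\hat Q-Q=(x-\hat\lambda_i)\hat QQ$ has norm $o_p(1)$, and we may replace
$\hat Q$ by $Q$ in the limits below.

\medskip\noindent\emph{Eigenvectors.}
Write $\hat u_i=\binom\alpha\beta$ with $\alpha\in\R^m$, and put
$v=Y^\top\alpha+W^\top\beta$. The eigenvalue equation gives
$Yv=\hat\lambda_i\alpha$, $Wv=\hat\lambda_i\beta$ and $\|v\|^2=\hat\lambda_i$.
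Thus $(\hat\lambda_iI-K)v=\hat\lambda_iY^\top\alpha$, that is,
$v=\hat\lambda_i\hat QY^\top\alpha$. Substituting back,
\[
\alpha=Y\hat QY^\top\alpha,\qquad
1=\hat\lambda_i\,\alpha^\top Y\hat Q^2Y^\top\alpha,\qquad
\beta=W\hat QY^\top\alpha.
\]
Apply \eqref{eq:YQY} and Lemma~\ref{lem:noise}. The first equation gives
$(1-\lambda_j/\lambda_i)\alpha_j\convp0$, so $\alpha_j\convp0$ for $j\ne i$.
The second then gives $\alpha_i^2/\rho_i^2\convp1$, so $\alpha_i\convp\rho_i$
by the sign convention. For deterministic $c\in\R^{p-m}$ with $\|c\|\le1$, the
third gives $|c^\top\beta|\le\|YQW^\top c\|+o_p(1)$. This is $o_p(1)$, since
\[
\E\bigl(\|YQW^\top c\|^2\bigm|W\bigr)
=n^{-1}\tr(\Lambda_m)\,\|QW^\top c\|^2=O_p(1/n).
\]
The first assertion follows.

\medskip\noindent\emph{The estimator $\hat\rho_i$.}
Let
$\hat g_\ell=(n-m)^{-1}\sum_{j=m+1}^n(\hat\lambda_i-\hat\lambda_j)^{-\ell}$.
Since $\hat\lambda_j=0$ for $j>\min(n,p)$, the definitions \eqref{eq:rhohat}
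become
\begin{equation}\label{eq:rhoformula}
\tilde\lambda_i^{-1}=\hat g_1,\qquad
\hat\rho_i^{-2}=1+\frac{\hat\lambda_i\hat g_2-\hat g_1}{\hat g_1}
=\frac{\hat\lambda_i\hat g_2}{\hat g_1}.
\end{equation}
Let $\kappa_1\ge\cdots\ge\kappa_n$ be the eigenvalues of $K$. As
$Y^\top Y\succeq0$ has rank at most $m$, Weyl's inequalities give
$\kappa_j\le\hat\lambda_j\le\kappa_{j-m}$ for $m<j\le n$. Consequently, w.h.p.,
\[
0\le\tr\hat Q^\ell-(n-m)\hat g_\ell\le m\|\hat Q\|^\ell.
\]
So $\hat g_\ell=g_\ell(x)+o_p(1)$, and Lemma~\ref{lem:noise} gives
$\hat\rho_i^{-2}\convp\psi(\lambda_i)/\{\lambda_i\psi'(\lambda_i)\}
=\rho_i^{-2}$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:JS}}\label{app:geometry}

\begin{proof}[Proof of Lemma~\ref{lem:projection}]
By \eqref{eq:orth}, $e_i\perp\cT$ for both choices of $\cT$. The vector
$d=(I-P_\cT)\hat u_i$ therefore equals $\rho_i(I-P_\cT)u_i+e_i$, and
\[
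1-\|P_\cT\hat u_i\|^2=\|d\|^2=1-\rho_i^2a\ \ge\ 1-\rho_i^2=\ip{e_i,d}>0.
\]
So the truncation in \eqref{eq:JS} is inactive, and
$t:=\hat t_i(\cT)=\ip{e_i,d}/\|d\|^2$. Since $\cT^+$ is the orthogonal sum of
$\cT$ and $\vspan\{d\}$, this says that $td=P_{\cT^+}e_i$. Hence
\[
\tilde u_i(\cT)=\hat u_i-td=P_{\cT^+}(\hat u_i-e_i)=\rho_iP_{\cT^+}u_i.
\]
Take the inner product with $u_i$ and use $\ip{d,u_i}=\rho_i(1-a)$. The result
is $\|P_{\cT^+}u_i\|^2=1-t(1-a)=G_{\rho_i}(a)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:vectors} and~\ref{thm:spaces}]
Put $r_j=(I-P_\cC)\hat u_j$ and $R=[r_1,\ldots,r_m]$, and let $R_{-i}$ be $R$
without column $i$. Then
\begin{equation}\label{eq:split}
P_{\cC_i^\aug}=P_\cC+P_{\col(R_{-i})},\qquad P_\cS=P_\cC+P_{\col(R)}.
\end{equation}

\medskip\noindent\emph{Passage to the limiting configuration.}
Let $V=[u_1,\ldots,u_m,\hat u_1,\ldots,\hat u_m]$. Apply Lemma~\ref{lem:pca} to
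the $u_j$ and to an orthonormal basis of $\cC$. With
Assumption~\ref{ass:target}, it gives
\begin{equation}\label{eq:gram}
V^\top V\convp\begin{pmatrix}I&D\\D&I\end{pmatrix},\qquad
V^\top P_\cC V\convp\begin{pmatrix}A&AD\\DA&DAD\end{pmatrix},\qquad
\hat\rho_i\convp\rho_i.
\end{equation}
The right sides are the values of the left sides in the limiting configuration.

The two matrices on the left determine all inner products among the columns of
$P_\cC V$ and $(I-P_\cC)V$. By \eqref{eq:JS} and \eqref{eq:split}, every vector
in the theorems is built from these columns by linear combinations,
normalizations and projections $M(M^\top M)^{-1}M^\top$. Each inner product or
similarity in the theorems is therefore a function of the left sides of
\eqref{eq:gram}, and this function does not depend on $p$. It is continuous
wherever the denominators are nonzero and the matrices $M^\top M$ are
invertible. By the continuous mapping theorem, each such quantity converges in
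probability to its value in the limiting configuration, provided that no
degeneracy occurs there. In that case none occurs in the sample either, w.h.p.
We work in the limiting configuration for the rest of the proof.

\medskip\noindent\emph{Nondegeneracy.}
The denominator in \eqref{eq:JS} is at least $1-\rho_i^2$. It remains to check
that each of the families $(r_i)$, $(P_\cS u_i)$, $(\tilde u_i(\cC_i^\aug))$
and $(\tilde u_i(\cC))$ is linearly independent. For the first,
$R^\top R=I-DAD\succeq I-D^2\succ0$. For the second,
$\ip{P_\cS u_i,\hat u_j}=\rho_i1_{\{i=j\}}$. The third follows from the second,
because Lemma~\ref{lem:projection} gives
\begin{equation}\label{eq:oracle}
\tilde u_i(\cC_i^\aug)=\rho_iP_\cS u_i.
\end{equation}
For the fourth, write $t_i=\hat t_i(\cC)\in(0,1]$, so that
\begin{equation}\label{eq:unaug}
\tilde u_i(\cC)=(1-t_i)\hat u_i+t_i\rho_iP_\cC u_i.
\end{equation}
By \eqref{eq:orth},
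$\ip{\tilde u_i(\cC),e_j}=(1-t_i)(1-\rho_i^2)1_{\{i=j\}}$. A linear relation
can thus involve only indices with $t_i=1$, that is, with $a_{ii}=1$. For these
indices $u_i\in\cC$ and $\tilde u_i(\cC)=\rho_iu_i$, so the relation is
trivial.

\medskip\noindent\emph{Oracle property and uninformative targets.}
Equation~\eqref{eq:oracle} gives $\hat u_i^\JS=\hat u_i^\orc$ for all $i$,
which proves part~(i) of both theorems. If $a_{ii}=0$, then $u_i\perp\cC$, and
so $\hat u_i$ is orthogonal to $\cC$ and to $\cC_i^\aug$. By
Lemma~\ref{lem:projection}, both shrinkage vectors equal $\rho_i^2\hat u_i$.
Hence $\hat u_i^\JS=\hat u_{i,\cC}^\JS=\hat u_i$, which proves part~(iii) of
both theorems.

\medskip\noindent\emph{Comparison of eigenvectors.}
We have $R_{-i}^\top u_i=-D_{-i}a_{-i,i}$ and
$R_{-i}^\top R_{-i}=I-D_{-i}A_{-i}D_{-i}\succ0$. By \eqref{eq:split} and
\eqref{eq:aaug}, it follows that $\|P_{\cC_i^\aug}u_i\|^2=a_{ii}^\aug$.
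Moreover $a_{ii}^\aug\ge a_{ii}$, with equality if and only if $a_{-i,i}=0$. By
Lemma~\ref{lem:projection}, the squared inner products of
$\hat u_{i,\cC}^\JS$ and $\hat u_i^\JS$ with $u_i$ are $G_{\rho_i}(a_{ii})$ and
$G_{\rho_i}(a_{ii}^\aug)$. Since $G_{\rho_i}$ is strictly increasing and
$G_{\rho_i}(0)=\rho_i^2$, Theorem~\ref{thm:vectors}(ii) follows.

\medskip\noindent\emph{Comparison of eigenspaces.}
The subspace $\cV=\hat\cU_{k,\cC}^\JS$ lies in $\cS$ and contains
$\hat u_{i,\cC}^\JS$ for $i\in[k]$. By \eqref{eq:pyth} and \eqref{eq:oracle},
\begin{align*}
kS(\hat\cU_k,\cU_k)^2=\sum_{i=1}^k\rho_i^2
&\le\sum_{i=1}^kG_{\rho_i}(a_{ii})\le kS(\cV,\cU_k)^2\\
&\le\sum_{i=1}^kG_{\rho_i}(a_{ii}^\aug)=kS(\hat\cU_k^\JS,\cU_k)^2.
\end{align*}
If $a_{ii}>0$ for some $i\in[k]$, the first inequality here is strict.
Otherwise $\cV=\hat\cU_k$, as shown above. This settles the first equality
condition in Theorem~\ref{thm:spaces}(ii).

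If $a_{-i,i}=0$ for all $i\in[k]$, then $a_{ii}^\aug=a_{ii}$ for these $i$, and
the last two inequalities are equalities. Conversely, suppose that the last
inequality is an equality. Then $\cV=\hat\cU_k^\orc$ by \eqref{eq:pyth}. So,
for each $i\in[k]$, there are coefficients $c_1,\ldots,c_m$ such that
\[
\tilde u_i(\cC)=\rho_iP_\cS\sum_{j=1}^mc_ju_j.
\]
Take the inner product of both sides with $\hat u_j\in\cS$, using
\eqref{eq:unaug}. This gives
\[
(1-t_i)1_{\{i=j\}}+t_i\rho_i\rho_ja_{ij}=\rho_i\rho_jc_j.
\]
Thus $c_j=t_ia_{ij}$ for $j\ne i$, and $c_i=1$ because
$t_i(1-\rho_i^2a_{ii})=1-\rho_i^2$. The inner product with $P_\cC u_i\in\cS$
now gives
\[
\rho_ia_{ii}=\rho_i\sum_{j=1}^mc_ja_{ij}
=\rho_ia_{ii}+\rho_it_i\sum_{j\ne i}a_{ij}^2.
\]
Since $t_i>0$, we conclude that $a_{ij}=0$ for all $j\in[m]\setminus\{i\}$.
This completes the proof of Theorem~\ref{thm:spaces}(ii).
\end{proof}

\begin{thebibliography}{99}

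\bibitem{ALO} Allen-Zhu, Z., Liao, Z. and Orecchia, L. (2015). Spectral
sparsification and regret minimization beyond matrix multiplicative updates.
arXiv:1506.04838.

\bibitem{BaiDing} Bai, Z. and Ding, X. (2012). Estimation of spiked eigenvalues
in spiked models. \emph{Random Matrices Theory Appl.} \textbf{1} 1150011.

\bibitem{BSbook} Bai, Z. and Silverstein, J. W. (2010). \emph{Spectral Analysis
of Large Dimensional Random Matrices}, 2nd ed. Springer, New York.

\bibitem{BaiYao} Bai, Z. and Yao, J. (2012). On sample eigenvalues in a
generalized spiked population model. \emph{J. Multivariate Anal.} \textbf{106}
167--177.

\bibitem{BSS} Batson, J., Spielman, D. A. and Srivastava, N. (2012).
Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} \textbf{41} 1704--1721.

\bibitem{BN} Benaych-Georges, F. and Nadakuditi, R. R. (2012). The singular
values and vectors of low rank perturbations of large rectangular random
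matrices. \emph{J. Multivariate Anal.} \textbf{111} 120--135.

\bibitem{CT} Chafa\"i, D. and Tikhomirov, K. (2018). On the convergence of the
extremal eigenvalues of empirical covariance matrices with dependence.
\emph{Probab. Theory Related Fields} \textbf{170} 847--889.

\bibitem{DeyLee} Dey, R. and Lee, S. (2019). Asymptotic properties of principal
component analysis and shrinkage-bias adjustment under the generalized spiked
population model. \emph{J. Multivariate Anal.} \textbf{173} 145--164.

\bibitem{DingYang} Ding, X. and Yang, F. (2021). Spiked separable covariance
matrices and principal components. \emph{Ann. Statist.} \textbf{49}
1113--1138.

\bibitem{GK} Goldberg, L. R. and Kercheval, A. N. (2023). James--Stein for the
leading eigenvector. \emph{Proc. Natl. Acad. Sci. USA} \textbf{120}
e2207046120.

\bibitem{GurdoganKercheval} Gurdogan, H. and Kercheval, A. (2022). Multiple
anchor point shrinkage for the sample covariance matrix. \emph{SIAM J.
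Financial Math.} \textbf{13} 1112--1143.

\bibitem{Johnstone} Johnstone, I. M. (2001). On the distribution of the largest
eigenvalue in principal components analysis. \emph{Ann. Statist.} \textbf{29}
295--327.

\bibitem{Lehner} Lehner, F. (1999). Computing norms of free operators with
matrix coefficients. \emph{Amer. J. Math.} \textbf{121} 453--486.

\bibitem{MP} Marchenko, V. A. and Pastur, L. A. (1967). Distribution of
eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.} \textbf{1}
457--483.

\bibitem{Paul} Paul, D. (2007). Asymptotics of sample eigenstructure for a
large dimensional spiked covariance model. \emph{Statist. Sinica} \textbf{17}
1617--1642.

\bibitem{SHJ} Seong, G., Hong, S. and Jung, S. (2026). Augmented James--Stein
estimation for leading eigenvectors and eigenspaces in high dimensions.
arXiv:2609.34315.

\bibitem{Shkolnik} Shkolnik, A. (2022). James--Stein estimation of the first
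principal component. \emph{Stat} \textbf{11} e419.

\bibitem{SB95} Silverstein, J. W. and Bai, Z. D. (1995). On the empirical
distribution of eigenvalues of a class of large dimensional random matrices.
\emph{J. Multivariate Anal.} \textbf{54} 175--192.

\bibitem{SV} Srivastava, N. and Vershynin, R. (2013). Covariance estimation for
distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} \textbf{41}
3081--3111.

\bibitem{YoonJung} Yoon, D. and Jung, S. (2024). Adaptive reference-guided
estimation of principal component subspace in high dimensions.
arXiv:2411.15899.

\end{thebibliography}
\end{document}
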